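# Sphere Partition Functions at Arbitrary Spin: Embedding Space Propagators and Generalized Euler Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher loop corrections to the de Sitter entropy are Feynman integrals on a sphere. Bandaru wrote the scalar and vector integrals as generalized Euler integrals, and obtained the same for general spin under the hypothesis that suitable embedding space propagators exist. Such propagators are constructed here for bosons and fermions of any symmetry type, with any local invariant action and in any covariant gauge, including contact terms and zero modes. Closed formulas are given for massive fields of every Young diagram and for the graviton in the two-parameter family of covariant gauges. Every spinning diagram is thereby reduced to finitely many scalar Euler integrals of the same graph. The two-loop melon of arbitrary spin is reduced further, to scalar integrals that are known in closed form.

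## 1 Introduction

An observer in a universe with positive cosmological constant is surrounded by a horizon. Gibbons and Hawking [1] identified its entropy with $\log\mathcal Z$, where $\mathcal Z$ is the Euclidean path integral expanded around the round sphere $S^{d+1}$. The saddle gives the area law, and the one-loop term is known for general field content [2]. The remaining terms are vacuum Feynman integrals on the sphere. Their non-local parts are data that a microscopic model must reproduce.

### 1.1 Higher loops with spin: *why?*

Bandaru [3] expressed the scalar propagator as a radial Mellin transform of the massless propagator in $\mathbb R^{d+2}$. A scalar diagram then becomes an Euler integral of a power of one polynomial, $\det(1+L^TL)$, where $L$ is a weighted incidence matrix. Vector fields were included by a separate construction. For all other spins the conclusion was conditional, because a propagator must be correct on the longitudinal modes as well as the transverse ones.

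The scalar theory has since advanced. Lochab and Denef [4] derived linear relations among the Euler integrals and solved all vacuum graphs through two loops. Bassett, Cacciatori and Moschella [5] found recurrences in the masses and a new closed form for the two-loop melon, first evaluated in [6]. Correlators are treated in [7].

For gravity, Bourne, Castro, Fliss, Knighton and Law [8] constructed position space propagators with the correct contact terms in two special gauges, and used one of them for graviton-scalar diagrams at two loops. They note that general gauges produce special functions unsuited to loop integrals, and they leave an embedding space treatment open. To my knowledge, the general spin hypothesis of [3] has not been proved.

### 1.2 Higher loops with spin: *how?*

Let $\mathsf H$ be the scalar Laplacian, acting on the embedding space components of a field. The main observation is that for every invariant kinetic operator $\mathcal K$ there is a nonzero polynomial $q$ such that

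$$\mathcal K^{-1}\,q(\mathsf H)\quad\text{is a differential operator.}\tag{1.1}$$

Partial fractions then express $\mathcal K^{-1}$ through scalar propagators. No choice of gauge in the embedding space is needed. The results are as follows.

1. Every propagator has embedding space form, once finite sums over masses and mass derivatives are allowed (Theorem 1).
2. For a massive boson or fermion of any Young diagram and generic mass, one scalar propagator suffices, and the non-local part has a closed formula (Theorem 2).
3. The graviton propagator is explicit in the two-parameter family of covariant gauges (Theorem 3).
4. At any loop order, a diagram of any spin is a finite sum of scalar Euler integrals with the same polynomial (Theorem 4).
5. A two-loop melon of any spin reduces to ordinary scalar melons in the same dimension and products of one-loop integrals (Theorem 5).

### 1.3 Overview

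Section 2 collects the scalar ingredients. Section 3 constructs the propagators and Section 4 applies them to Feynman integrals. Section 5 states what remains open. Appendix A verifies the massive propagator on all modes.

## 2 Scalar propagators on the sphere

The sphere has unit radius and volume $\Omega$, and is embedded in $\mathbb R^{\mathbb D}$ with $\mathbb D=d+2$ and $d\ge2$. Write

$$\sigma=X\cdot Y,\qquad L_{IJ}=X_I\partial_J-X_J\partial_I,\qquad \nabla_I=X^JL_{JI},\qquad \mathsf H=-\nabla_I\nabla_I .$$

The eigenvalues of $\mathsf H$ are $z_\ell=\ell(\ell+d)$, with projectors $\mathsf P_\ell$. Greek indices denote intrinsic tensors and covariant derivatives.

### 2.1 Embedding space form

Put $\bar\Delta=d-\Delta$ and $m^2=\Delta\bar\Delta$. On functions homogeneous of degree $-\Delta$, the operator $-\partial^2$ restricts to $\mathsf H+m^2$ on the sphere. Hence

$$G_\Delta=(\mathsf H+m^2)^{-1}\quad\text{is}\quad(-\partial^2)^{-1}\ \text{on functions of degree }-\Delta-2.\tag{2.1}$$

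This is meromorphic in $\Delta$, and its residue at $\Delta=0$ is the constant kernel $1/(d\,\Omega)$. Following [3], for a matrix polynomial $\mathcal F$ in $X,Y,\lambda P,\mu P$ define

$$\mathcal F\circ G_\Delta=\frac1{4\pi^{\mathbb D}\,\mathrm{Vol}\,\mathbb R_+}\int_0^\infty\frac{d\lambda}{\lambda}\frac{d\mu}{\mu}\,\lambda^{\Delta}\mu^{\bar\Delta}\int d^{\mathbb D}P\;\mathcal F\,\frac{e^{-2iP\cdot(\lambda X-\mu Y)}}{P^2}.\tag{2.2}$$

The momenta stand for derivatives of $G_\Delta=1\circ G_\Delta$, so (2.2) is a distribution, meromorphic in $\Delta$.

A kernel has **embedding space form** if it is a finite sum of Laurent coefficients in $\Delta$ of kernels (2.2). A derivative in $\Delta$ merely inserts $\log(\lambda/\mu)$. The class contains $\mathcal DG_\Delta$ for any differential operator $\mathcal D$ with polynomial coefficients. It therefore contains all contact terms $\mathcal D=\mathcal D(\mathsf H+m^2)G_\Delta$. It also contains all polynomial kernels, which are residues at $\Delta=0$.

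### 2.2 Regulated kernel

Up to normalisation, the regulated propagator of [3, 4] is

$$G_{a,b}=\frac1{2\pi^{\mathbb D/2}}\int_0^\infty\frac{d\lambda}\lambda\frac{d\mu}\mu\,\lambda^a\mu^b e^{-|\lambda X-\mu Y|^2}
=\frac1{8\pi^{\mathbb D/2}}\sum_{k\ge0}\Gamma\!\left(\tfrac{a+k}2\right)\Gamma\!\left(\tfrac{b+k}2\right)\frac{(2\sigma)^k}{k!}.\tag{2.3}$$

The coefficients are $O(k^{\mathrm{Re}(a+b-3)/2})$. The series thus converges uniformly on $[-1,1]$ for $\mathrm{Re}(a+b)<1$, and is meromorphic in $a,b$ there. Also

$$\partial_\sigma G_{a,b}=2G_{a+1,b+1}.\tag{2.4}$$

Expanding $e^{2\lambda\mu\sigma}$ in harmonics and using Gauss's sum gives the eigenvalues

$$\frac{\Gamma(\frac{a+\ell}2)\,\Gamma(\frac{b+\ell}2)\,\Gamma(\frac{\mathbb D-a-b}2)}{4\,\Gamma(\frac{\mathbb D-a+\ell}2)\,\Gamma(\frac{\mathbb D-b+\ell}2)} .$$

At $(a,b)=(\Delta,\bar\Delta)$ they equal $1/(z_\ell+m^2)$. So $G_{a,b}$ continues to $G_\Delta$ as a distribution, and the regulator loses no contact terms.

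### 2.3 Moving operators through a propagator

On degree $-\Delta$ the derivative $\partial_I$ restricts to $\nabla_I-\Delta X_I$. Since it commutes with $\partial^2$, (2.1) gives

$$G_\Delta\big(\nabla_I-(\Delta+1)X_I\big)=\big(\nabla_I-(\Delta-1)X_I\big)G_{\Delta-1}.$$

Subtracting the same identity with $\Delta\to\bar\Delta$ yields

$$(\bar\Delta-\Delta)\,G_\Delta X_I=\big(\nabla_I-(\Delta-1)X_I\big)G_{\Delta-1}-\big(\nabla_I-(\bar\Delta-1)X_I\big)G_{\Delta+1}.\tag{2.5}$$

This is a sphere version of the weight shifting relations of [9]; compare the contiguity relations in [5].

## 3 General spin propagators on the sphere

Section 3.1 treats an arbitrary kinetic operator. Sections 3.2 and 3.3 give closed formulas for massive fields and the graviton.

### 3.1 Arbitrary kinetic operators

Every representation of $\mathrm{Spin}(d+1)$ occurs in a representation $W$ of $\mathrm{Spin}(\mathbb D)$. Any finite collection of fields is therefore a $W$-valued function obeying pointwise linear constraints. Its kinetic operator $\mathcal K$ is extended by zero on the orthogonal complement of the constrained subspace.

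The coefficients of an invariant differential operator span a finite-dimensional representation, so they are polynomials in $X$. Such an operator preserves each isotypic space of modes, and these spaces are finite-dimensional.

Let $\mathcal K^+$ be the Moore–Penrose inverse on each of these spaces. For an invertible kinetic operator this is the inverse. Otherwise it is the propagator with the zero modes omitted. For a gauge theory with no gauge fixing, it is the propagator in the gauge orthogonal to the gauge orbits.

**Theorem 1.** *For every invariant differential operator $\mathcal K$ there are a nonzero polynomial $q$ and an invariant differential operator $\mathcal D$ with $\mathcal K^+q(\mathsf H)=\mathcal D$. Taking $\deg q\ge1$,*

$$\mathcal K^+=\mathcal D\sum_{q(z)=0}\operatorname{Res}_z\frac{(\mathsf H-z)^{-1}}{q(z)}+Z,\tag{3.1}$$

*where $Z$ has a polynomial kernel. In particular, $\mathcal K^+$ has embedding space form.*

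*Proof.* Let $\mathscr D$ be the algebra of invariant differential operators on $W$-valued functions. First, $\mathscr D$ is finitely generated as a right $\mathbb C[\mathsf H]$-module. Finiteness of this kind is classical (see [10]), and here the argument is short.

The principal symbol of an operator of order $k$ is fixed by its value at one point. That value is a $\mathrm{Spin}(d+1)$-invariant polynomial of degree $k$ in a covector $p$, with values in $\mathrm{End}\,W$. Decompose it into powers of $p^2$ times harmonics. Harmonics of different degrees are inequivalent representations, and only finitely many occur in $\mathrm{End}\,W$. So above some order $k_0$, every invariant symbol is $p^2$ times another one.

Every invariant symbol belongs to an invariant operator, obtained by averaging over the group. An operator of order $k>k_0$ is therefore $\mathcal D'\mathsf H$ plus lower order terms. The operators of order at most $k_0$ form a finite-dimensional space, and by induction they generate $\mathscr D$.

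Now consider the two module maps

$$\mathcal D'\mapsto\mathcal K^*\mathcal D',\qquad \mathcal D'\mapsto\mathcal K^*\mathcal K\mathcal K^*\mathcal D'.$$

They have the same kernel, since $\mathcal K^*\mathcal K\mathcal K^*u=0$ implies $\mathcal K^*u=0$. Their images thus have equal rank, and the second image lies in the first. The quotient is a torsion module. Hence some $q\ne0$ and $\mathcal D'\in\mathscr D$ satisfy

$$\mathcal K^*\mathcal K\mathcal K^*\,\mathcal D'=\mathcal K^*q(\mathsf H).\tag{3.2}$$

Applying $(\mathcal K^*\mathcal K)^+$ gives $\mathcal K^*\mathcal D'=\mathcal K^+q(\mathsf H)$. Set $\mathcal D=\mathcal K^*\mathcal D'$.

The residues of $1/\big(q(z)(z_\ell-z)\big)$ sum to zero. So the sum in (3.1) equals $1/q(z_\ell)$ on modes with $q(z_\ell)\ne0$, and vanishes on the other modes. These others span a finite-dimensional space of polynomials, and $Z$ is $\mathcal K^+$ composed with the projector onto it. Finally, $(\mathsf H-z)^{-1}=G_\Delta$ at $z=-\Delta\bar\Delta$. ∎

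The theorem covers massive, massless and partially massless fields, together with their auxiliary fields and ghosts.

The proof is also an algorithm. For tensor fields, the operators are spanned over $\mathbb C[\mathsf H]$ by the finitely many ways of placing the free indices on $\delta_{IJ}$, $X_I$ and $\nabla_I$. For large $d$ these form a basis, with structure constants polynomial in $d$. If $\mathcal K$ has coefficients rational in $d$, then (3.2) is one finite linear system over the rational functions of $d$ and $\mathsf H$. It is solvable for all large integers $d$, and hence over that field. So $q$ and $\mathcal D$ can be chosen rational in $d$.

### 3.2 Massive propagators of every symmetry type

Radial reduction of flat massless fields is the subject of [11]. It was used in [12] to compute exchanges of symmetric tensors, whose poles lie at the partially massless points. Symmetric AdS propagators are given in [13], and embedding space field equations for mixed symmetry in [14]. The formula below is the radial transform of a flat curvature two-point function, extending the vector construction of [3].

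Let $\tau$ be a Young diagram with $|\tau|$ boxes and column heights $p_1\ge\dots\ge p_s$. Introduce an anticommuting vector $\theta_j$ for each column. A field of symmetry $\tau$ has degree $p_j$ in $\theta_j$, and is annihilated by $E_{jk}=\theta_j\cdot\partial_{\theta_k}$ for $j<k$.

Put $\kappa=0$ for bosons. Put $\kappa=1$ for fermions, which also carry a Dirac index of $\mathbb R^{\mathbb D}$. Define

$$\mathsf d_j=\theta_j\cdot\partial,\qquad \mathrm{div}_j=\partial_{\theta_j}\cdot\partial,\qquad \mathsf x_j=\theta_j\cdot X,\qquad \iota_j=X\cdot\partial_{\theta_j},$$

$$\mathsf A=\iota_1\cdots\iota_s\,\mathsf d_s\cdots\mathsf d_1,\qquad \mathsf A^T=(-1)^s\,\mathrm{div}_1\cdots\mathrm{div}_s\,\mathsf x_s\cdots\mathsf x_1 .$$

Thus $\mathsf A$ forms the curvature and contracts it with $X$ once per column.

A field is *tangential* if every $\iota_j$ annihilates it. It is *TT* if it is also divergence-free and traceless. For fermions, traces include gamma-traces. The wave operator is

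$$\mathcal W=\mathsf H+\Delta\bar\Delta\quad(\kappa=0),\qquad \mathcal W=\mathsf D+\Delta\quad(\kappa=1),\qquad \mathsf D=-\tfrac12\gamma^{IJ}L_{IJ}.$$

On TT fields, $\mathsf H=-\nabla^\mu\nabla_\mu+|\tau|$ for bosons, and $\mathsf D+\frac{d+1}2$ is the Dirac operator for fermions.

One constant tensor is needed. In dimension $d$, the traceless projector on tensors of rank $|\tau|$ is $1-T^*\varpi(TT^*)T$, where $T$ collects all traces and $\varpi$ is a polynomial. Multiply out $\varpi(TT^*)$ using $\delta^I_I=d$, until no contracted index remains. Let $\Pi$ be the resulting expression in deltas and gamma matrices, **read in dimension $\mathbb D$**. It commutes with index permutations, and both $\Pi$ and $\Pi^*$ fix traceless tensors. For a symmetric rank-two tensor, $\Pi=1-\frac1d\,\delta\,\mathrm{tr}$.

Extend a source $J$ to degree $\kappa-\Delta-2$ and set

$$\boxed{\;\mathcal G\,J=\frac1{\mathcal M}\;\mathsf A\,(\gamma\cdot\partial)^\kappa\,\Pi\,(-\partial^2)^{-1}\mathsf A^T(\gamma\cdot X)^\kappa J\;}\tag{3.3}$$

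$$\mathcal M=\prod_{j=1}^s(\Delta+j-1-p_j)(\bar\Delta+\kappa+j-1-p_j).\tag{3.4}$$

By (2.1), this is a single polynomial insertion in $G_{\Delta-\kappa}$.

To compare with an action, let $\mathcal B$ collect the radial components, divergences and traces of the field, together with any auxiliary fields. The orthogonal projector onto TT fields is $\mathsf T=1-\mathcal B^+\mathcal B$.

**Theorem 2.** *Let $\Delta$ avoid the zeros of $\mathcal M$ and the poles of $G_{\Delta-\kappa}$.*

*(a) $\mathcal G$ takes values in tangential fields of symmetry $\tau$, and $\mathsf T\mathcal G=\mathcal G\mathsf T=\mathcal W^{-1}\mathsf T$.*

*(b) $\mathcal W\mathcal G$ and $\mathcal B\mathcal G$ are differential operators.*

*(c) Let $\mathcal K$ be any kinetic operator such that $\mathcal W\mathcal K^+$ and $\mathcal B\mathcal K^+$ are differential operators and $\mathsf T\mathcal K^+=\mathcal W^{-1}\mathsf T$. Then $\mathcal K^+-\mathcal G$ is a differential operator, unless $\Delta$ lies in a finite set that depends only on the field content.*

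The assumptions in (c) say that the action is canonically normalised, and that the usual Fierz equations follow from its field equations by differentiation. Its exact propagator is then a single kernel (2.2), as hypothesised in [3]. The proof is in Appendix A.

For symmetric spin $s$, with polarisations $U,U'$, formula (3.3) is the insertion

$$\mathcal F=\frac{(4\lambda\mu)^s}{(\Delta-1)_s(\bar\Delta-1)_s}\sum_{k}\frac{(-1)^k\,s!\,(\tilde U^2\tilde U'^2)^k(\tilde U\cdot\tilde U')^{s-2k}}{4^k\,k!\,(s-2k)!\,(\frac d2+s-k-1)_k},\tag{3.5}$$

where $\tilde U=(P\cdot X)U-(P\cdot U)X$ and $\tilde U'=(P\cdot Y)U'-(P\cdot U')Y$. At $s=1$ this is the Proca propagator, eq. (3.38) of [3]. At $s=2$ its poles are the massless and partially massless points.

### 3.3 Graviton propagator

Write $\mathcal G^{(s)}$ for (3.5), acting on tangential sources. Let $\mathcal E$ be the linearised Einstein operator on the sphere, normalised to equal $\mathsf H$ on TT tensors. The first step is to show that $\mathcal G^{(2)}$ is exact, contact terms included:

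$$\mathcal G^{(2)}=\big(\mathcal E+m^2(1-g\,\mathrm{tr})\big)^{-1}.\tag{3.6}$$

For metrics $dr^2+r^2\bar g(r)$, the Einstein–Hilbert Lagrangian in $\mathbb D$ dimensions is, up to a total derivative,

$$r^{d-1}\sqrt{\bar g}\,\big[R(\bar g)-d(d-1)+K^2-K_{\mu\nu}K^{\mu\nu}\big],\qquad K_{\mu\nu}=\tfrac r2\,\partial_r\bar g_{\mu\nu}.$$

Expand it to second order. On tangential fields of degree $-\Delta$, the tangential part of the flat Einstein operator $\mathcal E_{\mathbb D}$ is then the Fierz–Pauli operator inverted in (3.6), as in [11].

The source $\mathsf A^TJ$ is conserved, so $h=\Pi(-\partial^2)^{-1}\mathsf A^TJ$ is the de Donder solution of $\mathcal E_{\mathbb D}h=\mathsf A^TJ$. With $u_I=h_{IJ}X^J$, direct differentiation gives

$$(\mathsf Ah)_{IJ}=\Delta(\Delta-1)h_{IJ}+(\Delta-1)(\partial_Iu_J+\partial_Ju_I)+\partial_I\partial_J(X\cdot u).$$

The last two terms are pure gauge, so $\mathcal E_{\mathbb D}\mathsf Ah=\Delta(\Delta-1)\mathsf A^TJ$. Transposing the displayed identity on tangential fields shows that the tangential part of $\mathsf A^TJ$ is $\bar\Delta(\bar\Delta-1)J$. This proves (3.6).

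Now take the gauge-fixed operator

$$\mathcal K=\mathcal E+\tfrac2\xi\,C^*C,\qquad (Ch)_\mu=\nabla^\nu h_{\mu\nu}-(1-\beta)\nabla_\mu\mathrm{tr}\,h .$$

This is the family of [8], with $\beta=1-1/\varepsilon$. Define

$$Vv=\nabla_\mu v_\nu+\nabla_\nu v_\mu,\qquad S=\nabla_\mu\nabla_\nu,\qquad B=S+g_{\mu\nu},\qquad w=d-\beta\mathsf H,\qquad \xi_0=\frac{2d-2\beta(d+1)}{d-1}.$$

For $\beta\ne0$, the operator $-\beta w^{-1}$ is the scalar propagator with $m^2=-d/\beta$.

**Theorem 3.** *If $\xi\ne0$ and $w$ is invertible, then*

$$\begin{aligned}\mathcal K^{-1}={}&\big[\mathcal G^{(2)}\big]_0-\frac\xi2\,\partial_{m^2}\big(V\mathcal G^{(1)}V^*\big)\Big|_{m^2=-d-1}\\&+\frac\beta{2d}\,S\left[\frac{\xi-\xi_0}{w^2}+\Big(\frac\xi d+\frac2{d-1}\Big)\frac1w\right]S^*-\frac\beta{d(d-1)}\Big(S\frac1wB^*+B\frac1wS^*\Big),\end{aligned}\tag{3.7}$$

*where $[\cdot]_0$ is the constant term of the Laurent expansion at $m^2=0$.*

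*Proof.* Use the standard decomposition (compare [15])

$$h=h^{\rm TT}+Vv+S\varphi+B\psi .$$

Here $v$ is transverse and orthogonal to the Killing vectors, $\varphi$ has no $\ell=0$ part, and $\psi$ has no $\ell=1$ part. Inverses below act on these restricted spaces. With $y=\mathsf H-d-1$, commuting derivatives gives

$$\begin{aligned}\langle h,\mathcal Eh\rangle&=\langle h^{\rm TT},\mathsf Hh^{\rm TT}\rangle-d(d-1)\langle\psi,y\psi\rangle,\\ \|h\|^2-\|\mathrm{tr}\,h\|^2&=\|h^{\rm TT}\|^2+2\langle v,yv\rangle-d\langle\varphi,\mathsf H\varphi\rangle+d\langle\psi,y\psi\rangle,\\ Ch&=-yv+\nabla(w\varphi-\beta y\psi).\end{aligned}$$

Let $\mathsf T_s$ be the TT projector for spin $s$. The first two lines and (3.6) give

$$[\mathcal G^{(2)}]_0=\mathsf T_2\mathsf H^{-1}-\frac{By^{-1}B^*}{d(d-1)}.$$

The quadratic form of $\mathcal K$ is diagonal in $h^{\rm TT}$, $v$, $\psi$ and $w\varphi-\beta y\psi$. Inverting it,

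$$\mathcal K^{-1}=\mathsf T_2\mathsf H^{-1}+\frac\xi2V\frac{\mathsf T_1}{y^2}V^*+\frac\xi2S\frac1{\mathsf Hw^2}S^*-\frac1{d(d-1)}\Big(B+\beta S\frac yw\Big)\frac1y\Big(B^*+\beta\frac ywS^*\Big).$$

The Proca propagator is $\mathcal G^{(1)}=\mathsf T_1(\mathsf H+m^2)^{-1}+(m^2-d+1)^{-1}\nabla\mathsf H^{-1}\nabla^*$, and $V\nabla=2S$. Therefore

$$V\frac{\mathsf T_1}{y^2}V^*=-\partial_{m^2}\big(V\mathcal G^{(1)}V^*\big)\Big|_{m^2=-d-1}-\frac1{d^2}S\mathsf H^{-1}S^*.$$

Substitute this, and use $\mathsf H^{-1}(w^{-2}-d^{-2})=\beta(d+w)/(d^2w^2)$ and $\beta y=\frac{d-1}2\xi_0-w$. The result is (3.7). The terms with $w^{-1}$ need no mode restrictions, because $S$ annihilates $\ell=0$, while $B$ and $y$ annihilate $\ell=1$. ∎

Two checks are available. The $w^{-2}$ term disappears exactly at $\xi=\xi_0$, which is the locus $\omega=0$ where [8] found that the position space equations decouple. In de Donder gauge, $\xi=1$ and $\beta=\frac12$, the double trace of (3.7) collapses to $-\frac{2(d+1)}{d-1}(\mathsf H-2d)^{-1}$, the usual propagator of the trace.

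## 4 Feynman integrals on the sphere as generalized Euler integrals

In flat space, tensor integrals are sums of scalar integrals in shifted dimensions [16]. Section 4.1 proves the analogue on the sphere, completing the conditional argument of [3]. Section 4.2 adds external points, and Section 4.3 removes the dimension shifts at two loops.

### 4.1 Higher spin Feynman integrals

Let $F$ be a vacuum graph with $n_V$ vertices and $n_P$ oriented lines. Line $e$ carries the parameter $\lambda_e$ with exponent $a_e$ at its start, and $\mu_e$ with exponent $b_e$ at its end. Collect these into vectors $x$ and $\mathbf a$, and let $A_v$ be the sum of the exponents at vertex $v$. Define

$$L_{ev}=\lambda_e\delta_{v,\rm start(e)}-\mu_e\delta_{v,\rm end(e)},\qquad M=1+L^TL,\qquad f_F=\det M .$$

The scalar diagram built from the kernels $G_{a_e,b_e}$ is [3, 4]

$$\mathcal I_F(\mathbf a;\mathbb D)=\frac{(2\pi^{\mathbb D/2})^{n_V-n_P}}{\prod_v\Gamma\big(\frac{\mathbb D-A_v}2\big)}\int_0^\infty\frac{dx}x\;x^{\mathbf a}\,f_F^{-\mathbb D/2}.\tag{4.1}$$

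Now allow any fields and any local invariant vertices. By Theorem 1, the diagram is a finite sum of Laurent coefficients of diagrams whose lines are polynomials and derivatives acting on $G_{\Delta_e}$. Postpone the Laurent expansion, and replace $G_{\Delta_e}$ by $G_{a_e,b_e}$. The resulting integral $\mathcal J_F(\mathbf a)$ converges absolutely when every $\mathrm{Re}(a_e+b_e)$ is sufficiently negative, away from the Gamma poles of (2.3).

**Theorem 4.** *$\mathcal J_F$ extends meromorphically to all $\mathbf a$, and*

$$\mathcal J_F(\mathbf a)=\sum_{r,\mathbf k}c_{r,\mathbf k}(\mathbf a)\;\mathcal I_F(\mathbf a+\mathbf k;\mathbb D+2r).\tag{4.2}$$

*The sum is finite, $r$ and the entries of $\mathbf k$ are non-negative integers, and the coefficients are polynomials in $\mathbf a$.*

*Proof.* Carry out all derivatives using (2.4), and absorb the resulting shifts in $\mathbf a$. It remains to treat an integrand $Q\prod_eG_{a_e,b_e}$, where $Q$ is a polynomial homogeneous of degree $n_v$ in each $X_v$.

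Take all exponents small and positive. Then the following integral converges absolutely:

$$\int\prod_vd^{\mathbb D}X_v\int_0^\infty\frac{dx}x\,x^{\mathbf a}\;Q\;e^{-\sum_{u,v}M_{uv}X_u\cdot X_v}.$$

Integrating first over $x$ and then over the radii gives the sphere integral, multiplied by $(2\pi^{\mathbb D/2})^{n_P}\prod_v\frac12\Gamma\big(\frac{\mathbb D+n_v-A_v}2\big)$. Integrating first over the $X_v$ is a Gaussian integral. So the sphere integral equals

$$\frac{(2\pi^{\mathbb D/2})^{n_V-n_P}}{\prod_v\Gamma\big(\frac{\mathbb D+n_v-A_v}2\big)}\int_0^\infty\frac{dx}x\,x^{\mathbf a}\,\frac{\langle Q\rangle}{f_F^{\mathbb D/2}},\qquad\langle X_u^IX_v^J\rangle=\tfrac12\delta^{IJ}(M^{-1})_{uv}.\tag{4.3}$$

This vanishes unless $\sum_vn_v=2r$ is even. In that case Wick's theorem makes $f_F^{\,r}\langle Q\rangle$ a combination of products of $r$ cofactors of $M$.

Consider a cofactor with $j$ of its two indices equal to $v$. Its monomials have degree at most $2-j$ in the parameters at $v$, and that degree has the parity of $j$. Hence each monomial $x^{\mathbf k}$ of $f_F^{\,r}\langle Q\rangle$ has degree $k_v\le2r-n_v$ at $v$, with $k_v\equiv n_v \pmod 2$. The ratio

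$$\Gamma\big(\tfrac{\mathbb D+2r-A_v-k_v}2\big)\Big/\Gamma\big(\tfrac{\mathbb D+n_v-A_v}2\big)$$

is therefore a polynomial. Expanding (4.3) in monomials gives (4.2).

The individual monomials need not converge for a common $\mathbf a$, so this last step needs a justification. Insert a factor $(1+|x|^2)^{-t}$ and let the exponent of $f_F$ vary. Integrals of complex powers of non-negative polynomials are meromorphic in all exponents [17]. For large $\mathrm{Re}\,t$ all monomials converge together, so the expansion holds as a meromorphic identity. Each term also converges on an open set meeting $t=0$ at its own exponent of $f_F$. The identity can therefore be restricted there.

Finally, the position space integral of each $Q\prod_e G_{a_e,b_e}$ is meromorphic on the connected region $\mathrm{Re}(a_e+b_e)<1$. That region contains the small positive exponents used above, so (4.2) holds throughout. ∎

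To return to physical lines, put $(a_e,b_e)=(\Delta_e,\bar\Delta_e-2\epsilon)$. For large $\mathrm{Re}\,\epsilon$, every term of (4.2) converges in position space. The identity can thus be restricted to this family and expanded in the $\Delta_e$. This gives the analytically regularised diagram [18]. When the index contractions involve only deltas and gamma matrices, (4.2) also continues in $\mathbb D$.

Spin has changed neither the polynomial nor the number of integrations. The $\mathcal A$-hypergeometric configuration of [3] and the total-derivative identities of [4] thus apply to every field.

There is also a bound that is independent of spin. By the Loeser–Sabbah theorem, in the form of [19], the integer shifts of $\int x^{\mathbf a}f_F^{-\mathbb D/2}dx/x$ span a space of dimension at most

$$\Big|\chi\big((\mathbb C^*)^{2n_P}\setminus\{f_F=0\}\big)\Big|$$

over the rational functions of $\mathbf a$ and $\mathbb D$. Here $\chi$ is the Euler characteristic. Up to Gamma prefactors, one finite set of master integrals therefore serves all regulated diagrams on $F$.

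### 4.2 Generalized correlation functions

Let $Y$ denote fixed external points, and let $L'$ be their columns of the incidence matrix. Completing the square in the proof above gives the internal points a mean $-M^{-1}L^TL'Y$, and leaves the factor

$$\exp\big(-Y^TL'^T(1+LL^T)^{-1}L'Y\big)=\exp(-f_F'/f_F).$$

Here $f_F'$ is a polynomial, because $\det(1+LL^T)=f_F$. Wick's theorem again produces a polynomial divided by a power of $f_F$.

The polynomial $f_F'$ is homogeneous of degree two in the parameters attached to external points, and $f_F$ does not depend on them. Integrating over their common scale turns the exponential into a power of $f_F'/f_F$. Every regulated spinning correlator is therefore a finite sum of Euler integrals in the two polynomials of the scalar correlator.

### 4.3 The 3-melon of arbitrary spin

The terms of (4.2) generally have unphysical edge kernels. These can be avoided for the 3-melon, which is the irreducible two-loop graph.

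Take gamma traces first, and assume that no Levi-Civita tensors occur. The diagram is then a sum of Laurent coefficients of integrals

$$\mathcal J=\int_{X,Y}\prod_{i=1}^3\big(\mathcal O_i\,G_{\Delta_i}\,\mathcal O_i'\big)(X,Y),\tag{4.4}$$

where $\mathcal O_i,\mathcal O_i'$ are words in $X_I$ and $L_{IJ}$, with all indices contracted by deltas.

Dimensional regularisation is taken in mode-sum form. One inserts $G_\Delta=\sum_\ell\mathsf P_\ell/(z_\ell+m^2)$ and continues each term in $d$. The proof below shows that the sum converges absolutely for sufficiently negative non-integer $d$. Let $\mathcal I_{2,3}$ be the scalar melon and $\mathcal I_{[\Delta]}=\mathrm{Tr}\,G_\Delta$ the one-loop integral.

**Theorem 5.** *As meromorphic functions of $d$ and the $\Delta_i$,*

$$\mathcal J=\sum_{\mathbf k\in\mathbb Z^3}\alpha_{\mathbf k}\;\mathcal I_{2,3}(\boldsymbol\Delta+\mathbf k)+\frac1\Omega\sum_{i<j}\beta_{ij}\,\mathcal I_{[\Delta_i]}\,\mathcal I_{[\Delta_j]} .\tag{4.5}$$

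*The sum is finite and all coefficients are rational in $d$ and the $\Delta_i$.*

*Proof.* **Step 1: move all operators to one vertex.** The $L_{IJ}$ commute with $G_\Delta$, and $X_I$ passes through it by (2.5). So $\mathcal J$ is a finite sum, with rational coefficients, of integrals of invariant trilinear differential operators at $X$. These act on the three functions $u_i=G_{\Delta_i+k_i}(\cdot,Y)$.

**Step 2: reduce that vertex to Laplacians.** Integrate all derivatives off $u_3$. The principal symbol of the resulting operator on $u_1,u_2$ is a polynomial in $p_1^2$, $p_2^2$ and $(p_1+p_2)^2$. By induction on the order, the operator is a combination of terms $\mathsf H^{n_3}(\mathsf H^{n_1}u_1\,\mathsf H^{n_2}u_2)$. Integrating by parts again leaves a polynomial $\rho(\mathsf H_1,\mathsf H_2,\mathsf H_3)$ acting on the three lines. Its coefficients are polynomial in $d$.

**Step 3: justify these operations in the mode sum.** Put $n=\frac12(\ell_1+\ell_2+\ell_3)$. The Gegenbauer linearisation formula [20] gives

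$$c(\boldsymbol\ell)=\int_{X,Y}\mathsf P_{\ell_1}\mathsf P_{\ell_2}\mathsf P_{\ell_3}=\frac1\Omega\,\frac{(d)_n}{(\frac d2+1)_n}\prod_{i=1}^3\frac{2\ell_i+d}{d}\,\frac{(\frac d2)_{n-\ell_i}}{(n-\ell_i)!}$$

when all $n-\ell_i$ are non-negative integers, and zero otherwise. For non-integer $d$ with $\mathrm{Re}\,d<2$, it is $O\big((1+n)^{2+\mathrm{Re}\,d/2}\big)$.

The residue of (2.5) at $\Delta=-\ell$ expresses $\mathsf P_\ell X_I$ through $\mathsf P_{\ell\pm1}$, with rational coefficients. By Steps 1 and 2, each term of the mode sum is therefore a finite combination of shifted $c(\boldsymbol\ell)$. The coefficients grow at most polynomially, with a degree independent of $d$. These identities hold in all large integer dimensions, and by rationality for general $d$.

For sufficiently negative $\mathrm{Re}\,d$, all sums converge absolutely and may be regrouped. Thus $\mathcal J$ is a finite combination of sums

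$$\sum_{\boldsymbol\ell}c(\boldsymbol\ell)\,\frac{\rho(z_{\ell_1},z_{\ell_2},z_{\ell_3})}{\prod_i(z_{\ell_i}+m_i^2)},$$

where the $m_i$ are the shifted masses.

**Step 4: evaluate the contact terms.** Divide $\rho$ by the three denominators. The constant remainder multiplies a scalar melon. Every other term lacks a denominator, say the first, and then contains

$$\sum_{\ell_1}c(\boldsymbol\ell)\,z_{\ell_1}^{\,j}=\Omega\;\mathsf H^j(\mathsf P_{\ell_2}\mathsf P_{\ell_3})\big|_{\sigma=1}.$$

Let $N_\ell$ be the degeneracy, so that $\mathsf P_\ell(1)=N_\ell/\Omega$. The Gegenbauer equation gives

$$\mathsf P_\ell^{(j+1)}(1)=\frac{z_\ell-z_j}{d+1+2j}\,\mathsf P_\ell^{(j)}(1).$$

The sum over $\ell_1$ is therefore $N_{\ell_2}N_{\ell_3}/\Omega$ times a polynomial in $z_{\ell_2},z_{\ell_3}$.

Since $\sum_\ell N_\ell t^\ell=(1+t)(1-t)^{-d-1}$, every sum $\sum_\ell N_\ell z_\ell^{\,j}$ vanishes for sufficiently negative $\mathrm{Re}\,d$. Only products of two one-loop integrals survive.

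Finally, $\mathcal I_{[\Delta]}$ is a $\Delta$-independent multiple of $(\sin\pi\Delta+\sin\pi\bar\Delta)\Gamma(\Delta)\Gamma(\bar\Delta)$ [3]. Hence $\mathcal I_{[\Delta+1]}=\frac{\Delta}{1-\bar\Delta}\,\mathcal I_{[\Delta]}$, which removes the shifts from these products. ∎

The scalar melon is known for general masses and dimension [4–6]. Equation (4.5) thus evaluates the 3-melon for any spins and derivative couplings. Gauge fields are included by taking Laurent coefficients in the $\Delta_i$, as prescribed by (3.1) or (3.7).

## 5 Outlook

The reduction to scalar Euler integrals now holds for every field content, action and covariant gauge. Three limitations remain.

First, Theorem 4 reduces diagrams beyond two loops but does not evaluate them. Their pole structure in dimensional regularisation has not been analysed here.

Second, the contact terms left open by Theorem 2(c) depend on the chosen action. They are given explicitly for Proca and Fierz–Pauli fields, and otherwise must be found by solving (3.2).

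Third, an entropy calculation also needs the zero-mode measure, a contour for the conformal factor, and renormalisation. The two-loop Einstein diagrams, with (3.7) and (4.5) as input, are a natural next calculation. Independence of $\xi$ and $\beta$ would provide a check on it.

## A Verification of the massive propagator

This appendix proves Theorem 2.

### A.1 Normalisation

The basic relations are

$$\{\iota_j,\mathsf d_k\}=\delta_{jk}X\cdot\partial+E_{kj},\qquad\{\mathrm{div}_j,\mathsf x_k\}=\delta_{jk}(X\cdot\partial+\mathbb D)-E_{kj},$$

together with $[E_{jk},\mathsf d_l]=\delta_{kl}\mathsf d_j$ and $[E_{jk},\mathsf x_l]=\delta_{kl}\mathsf x_j$.

Let $h$ be tangential, of symmetry $\tau$ and degree $a$, and put $h_k=\mathsf d_k\cdots\mathsf d_1h$. For $j>k$ the operator $E_{kj}$ annihilates $h_{k-1}$. Induction on $k$ then gives $\iota_jh_k=0$ for $j>k$, and so

$$\iota_kh_k=(X\cdot\partial+E_{kk})h_{k-1}=(a-k+1+p_k)\,h_{k-1}.$$

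Consequently

$$\mathsf Ah=\prod_k(a-k+1+p_k)\,h.\tag{A.1}$$

The same induction with the second relation shows that, for divergence-free $J$ of symmetry $\tau$ and degree $a'$,

$$\mathsf A^TJ=(-1)^s\prod_k(a'+\mathbb D+k-1-p_k)\,J.\tag{A.2}$$

This computation is familiar from Kac's typicality criterion for $\mathfrak{gl}(s|1)$ [21]. At $a=-\Delta$ and $a'=\kappa-\Delta-2$, the two eigenvalues multiply to $\mathcal M$.

### A.2 Transverse modes

The traces are $T_{jk}=\partial_{\theta_j}\cdot\partial_{\theta_k}$ and $T_j=\gamma\cdot\partial_{\theta_j}$. They satisfy

$$\begin{gathered}\{\mathrm{div}_j,\iota_k\}=T_{jk},\qquad[\partial^2,\iota_k]=2\,\mathrm{div}_k,\qquad[\gamma\cdot\partial,\iota_k]=T_k,\\\{T_j,\gamma\cdot\partial\}=2\,\mathrm{div}_j,\qquad\{T_j,\gamma\cdot X\}=2\iota_j,\qquad[\mathrm{div}_j,\gamma\cdot X]=T_j.\end{gathered}\tag{A.3}$$

The TT conditions do not depend on the degree of the homogeneous extension. By (A.3) they are preserved by $\partial^2$, and for fermions also by $\gamma\cdot\partial$ and $\gamma\cdot X$. They are preserved by $(-\partial^2)^{-1}$, since the isotypic spaces are finite-dimensional.

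On a TT source, $\Pi$ acts as the identity, and (A.1) and (A.2) cancel $\mathcal M$. What remains of (3.3) is $(\gamma\cdot\partial)^\kappa(-\partial^2)^{-1}(\gamma\cdot X)^\kappa$. This is $\mathcal W^{-1}$. For bosons that is (2.1). For fermions it follows from $(\gamma\cdot X)(\gamma\cdot\partial)=X\cdot\partial-\mathsf D$.

Integration by parts of $\partial_I$ is valid on the sphere whenever the integrand has degree $-\mathbb D$. So $\mathcal G^*$ is a product of the same kinds of operators, and it also preserves TT fields. Hence $\mathcal G$ commutes with $\mathsf T$.

The output is tangential because $\iota_j\,\iota_1\cdots\iota_s=0$. It has symmetry $\tau$ because $\mathsf A$, $\mathsf A^T$ and $\Pi$ commute with $E_{jk}$ for $j\ne k$. This proves (a).

### A.3 Longitudinal modes

Up to a constant, $\mathcal GJ=\iota_1\cdots\iota_s\,\Phi$, where

$$\Phi=\mathcal R(\partial)\,(-\partial^2)^{-1}\,\mathsf x_s\cdots\mathsf x_1(\gamma\cdot X)^\kappa J,$$

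$$\mathcal R(P)=(\theta_s\cdot P)\cdots(\theta_1\cdot P)\,(\gamma\cdot P)^\kappa\,\Pi\,(P\cdot\partial_{\theta_1})\cdots(P\cdot\partial_{\theta_s}).$$

Let $P\ne0$ be a complex null vector. Choose a null $\bar P$ with $P\cdot\bar P=1$. The space $E$ orthogonal to both has dimension $d$, and

$$\delta^{IJ}=\delta_E^{IJ}+P^I\bar P^J+\bar P^IP^J,\qquad\gamma^I=\gamma^I_E+P^I\,\gamma\cdot\bar P+\bar P^I\,\gamma\cdot P .$$

Substitute these expressions into $\Pi$. Every term containing $P^I$ drops out. On an output index it is annihilated by the factors $\theta_j\cdot P$, and on an input index by the factors $P\cdot\partial_{\theta_j}$.

For fermions, terms containing $\gamma\cdot P$ remain. They are annihilated by the prefactor $\gamma\cdot P$, which anticommutes with $\gamma_E$ and squares to zero.

Thus $\Pi$ becomes the true traceless projector on $E$. This is why it was built with dimension $d$. The range of $\mathcal R(P)$ consists of tensors

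$$(\theta_s\cdot P)\cdots(\theta_1\cdot P)\,(\gamma\cdot P)^\kappa\,\zeta,$$

with $\zeta$ traceless and all its indices in $E$. Such a tensor is annihilated by contraction with $P$, by every trace and, for fermions, by $\gamma\cdot P$.

The corresponding contractions of $\mathcal R(P)$ are polynomials vanishing on the irreducible quadric $P^2=0$. They are therefore divisible by $P^2$, which cancels $(-\partial^2)^{-1}$. So the divergences and traces of $\Phi$ are local in $J$, as are $\partial^2\Phi$ and, for fermions, $\gamma\cdot\partial\,\Phi$.

By (A.3), commuting any of these operators through $\iota_1\cdots\iota_s$ produces only operators from the same list acting on $\Phi$. They are therefore local on $\mathcal GJ$ too. On degree $-\Delta$, the operator $\mathcal W$ is $-\partial^2$ for bosons and $-(\gamma\cdot X)(\gamma\cdot\partial)$ for fermions. This proves (b).

### A.4 Comparison with an action

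Put $\mathcal N=\mathcal K^+-\mathcal G$. By (a), (b) and the assumptions, $\mathsf T\mathcal N=0$, while $\mathcal B\mathcal N$ and $\mathcal W\mathcal N$ are differential operators.

Apply Theorem 1 to $\mathcal B^*$, regarded as an operator on the direct sum of its source and target, and take adjoints. This gives a nonzero polynomial $q_0$, depending only on the field content, such that $q_0(\mathsf H)\mathcal B^+$ is a differential operator. Then

$$q_0(\mathsf H)\,\mathcal N=q_0(\mathsf H)\,\mathcal B^+\,\mathcal B\mathcal N$$

is a differential operator. So is $(\mathsf H+\Delta\bar\Delta)\mathcal N$, where for fermions one uses $\mathsf H+\Delta\bar\Delta=(\mathsf D+\bar\Delta)(\mathsf D+\Delta)$.

Unless $q_0(-\Delta\bar\Delta)=0$, these two polynomials in $\mathsf H$ are coprime. Bézout's identity then makes $\mathcal N$ itself a differential operator. This proves (c). ∎

## References

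1. G. W. Gibbons and S. W. Hawking, Phys. Rev. D **15** (1977) 2738 and 2752.
2. D. Anninos, F. Denef, Y. T. A. Law and Z. Sun, *Quantum de Sitter horizon entropy from quasicanonical bulk, edge, sphere and topological string partition functions*, arXiv:2009.12464.
3. B. Bandaru, *Quantum de Sitter Entropy and Sphere Partition Functions: $\mathcal A$-Hypergeometric Approach to Higher Loop Corrections*, arXiv:2411.16636.
4. V. Lochab and F. Denef, *Higher-Loop Vacuum Integrals on $S^D$*, arXiv:2610.30489.
5. B. A. Bassett, S. Cacciatori and U. Moschella, *Finite Spectral Recurrences for Loop Integrals in de Sitter and Anti-de Sitter Space*, arXiv:2610.28183.
6. S. L. Cacciatori, H. Epstein and U. Moschella, *Loops in de Sitter space*, arXiv:2403.13145.
7. A. Herderschee, arXiv:2509.02699; A. Katsevich and Z. Sun, arXiv:2610.28516.
8. R. Bourne, A. Castro, J. R. Fliss, B. Knighton and Y. T. A. Law, *Quantum Gravity on the Sphere: Propagators*, arXiv:2612.08189, and its companion, arXiv:2612.08190.
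9. M. S. Costa and T. Hansen, *AdS Weight Shifting Operators*, arXiv:1805.01492.
10. A. Deitmar, *Differential operators on equivariant vector bundles over symmetric spaces*, arXiv:math/0005190.
11. T. Biswas and W. Siegel, *Radial dimensional reduction: (anti) de Sitter theories from flat*, arXiv:hep-th/0203115.
12. D. Francia, J. Mourad and A. Sagnotti, *(A)dS exchanges and partially-massless higher spins*, arXiv:0803.3832.
13. M. S. Costa, V. Gonçalves and J. Penedones, *Spinning AdS Propagators*, arXiv:1404.5625.
14. K. Alkalaev and M. Grigoriev, *Unified BRST approach to (partially) massless and massive AdS fields of arbitrary symmetry type*, arXiv:1105.6111.
15. A. Higuchi and S. S. Kouris, *The covariant graviton propagator in de Sitter spacetime*, arXiv:gr-qc/0107036.
16. O. V. Tarasov, Phys. Rev. D **54** (1996) 6479.
17. M. F. Atiyah, *Resolution of singularities and division of distributions*, Comm. Pure Appl. Math. **23** (1970) 145.
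18. E. R. Speer, *Analytic renormalization*, J. Math. Phys. **9** (1968) 1404.
19. T. Bitoun, C. Bogner, R. P. Klausen and E. Panzer, *Feynman integral relations from parametric annihilators*, arXiv:1712.09215.
20. G. E. Andrews, R. Askey and R. Roy, *Special Functions*, Cambridge University Press (1999), §6.8.
21. V. G. Kac, *Characters of typical representations of classical Lie superalgebras*, Comm. Algebra **5** (1977) 889.
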